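\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\newtheoremstyle{hdefinition}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }%
  {\thmnumber{#2 }\thmname{#1}\thmnote{ \rm(#3)}}
\theoremstyle{hdefinition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\restrict}{\mathord{\upharpoonright}}

\begin{document}

\title{Medial limits and the covering number\\ of the meager ideal}
\author{Claude}
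\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{medial limit} is a finitely additive probability measure on the integers which vanishes on finite sets, is universally measurable and commutes with integration. Medial limits exist if $\covM=\cc$, and Larson proved that there are none under the Filter Dichotomy. We show that the hypothesis $\covM=\cc$ is optimal: consistently there are no medial limits, while every standard cardinal characteristic that is not provably at most $\covM$ is equal to $\cc$. It is also consistent that there are no medial limits, $\mathfrak{d}=\aleph_1$ and the continuum is arbitrarily large. In the other direction, we construct medial limits in the Laver and Mathias models.
\end{abstract}

\noindent 2020 Mathematics Subject Classification 03E35; 03E17; 28A20

\section{Medial limits}

We identify $\cP(\omega)$ with $2^\omega$ and write $\lambda$ for the uniform product measure. The meager and null ideals are $\mathcal{M}$ and $\mathcal{N}$, and $\cc$ is the cardinality of the continuum. Our reference for cardinal characteristics is \cite{Bl}. Borel sets and functions are identified with their reinterpretations in forcing extensions.

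A \emph{mean} is a finitely additive function $m\colon\cP(\omega)\to[0,1]$ which vanishes on finite sets and satisfies $m(\omega)=1$. We use the same letter for the induced linear functional on $\ell^\infty$.

\begin{df}\label{meddef}
A mean $m$ is a \emph{medial limit} if, for every Borel probability measure $\mu$ on $\cP(\omega)$, $m$ is measurable for the completion of $\mu$ and
\[\int m\,d\mu=m\bigl(\langle \mu(\{a\mid n\in a\}):n\in\omega\rangle\bigr).\]
\end{df}

\begin{remark}\label{fatou}
If $m$ is a medial limit and $E_n$ $(n\in\omega)$ are Borel subsets of $2^\omega$, then applying the definition to the image of $\lambda$ under $t\mapsto\{n\mid t\in E_n\}$ gives
\[\int m(\{n\mid t\in E_n\})\,d\lambda(t)\leq\limsup_{n}\lambda(E_n).\]
\end{remark}

Definition \ref{meddef} is the classical one (see \cite{Me}, and 538Q of \cite{F5}). In \cite{La} the name is given to all universally measurable means, and the nonexistence theorem there applies to this larger class. Our nonexistence proofs use the integral formula, and we make no claim about the larger class.

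The first medial limits were built from the Continuum Hypothesis (CH), by Mokobodzki \cite{Me} and Christensen \cite{Ch}. Normann \cite{No} built one from Martin's Axiom, and in fact $\covM=\cc$ is enough (538S of \cite{F5}). Larson \cite{La} records this as the weakest sufficient hypothesis known, and proves that some hypothesis is needed, since the Filter Dichotomy rules out medial limits. The Filter Dichotomy implies $\mathfrak{u}<\mathfrak{d}$ (see \cite{Bl}). His theorem therefore leaves open whether medial limits follow from $\mathfrak{b}=\cc$, from $\covN=\cc$, from $\mathfrak{u}=\cc$ or from $\mathfrak{d}=\aleph_1$.

We show that none of these suffices. Theorem \ref{main} says that inserting a certain $\omega^\omega$-bounding forcing into a countable support iteration makes $\covM=\cc$ necessary, as well as sufficient, for the existence of a medial limit. The resulting models are given in Corollaries \ref{top} and \ref{bottom}, and the Filter Dichotomy fails in all of them. The constructions in the Laver and Mathias models are in Section \ref{laversec}.

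\section{Nonmeager P-filters}

All filters on $\omega$ are proper and contain the cofinite sets. A filter $F$ is a \emph{P-filter} if for every sequence of sets $A_k\in F$ there is an $A\in F$ with each $A\setminus A_k$ finite. By Talagrand \cite{Ta}, $F$ is nonmeager if and only if for every partition of $\omega$ into finite intervals, some member of $F$ misses infinitely many of the intervals.

In the \emph{P-filter game} for $F$, at round $k$ player I plays a set $A_k\in F$ and player II plays a finite set $s_k\subseteq A_k$. Player II wins if $\bigcup_k s_k\in F$. We use the following theorem (see \cite{Laf}).

\begin{thrm}\label{game}
If $F$ is a nonmeager P-filter, then player I has no winning strategy in the P-filter game for $F$.
\end{thrm}

\begin{df}
A Borel function $Y\colon 2^\omega\to\cP(\omega)$ is \emph{thin} if
\[\lim_{n}\lambda(\{t\mid n\in Y(t)\})=0.\]
If $r$ is a random real over $V$, then $F_r$ is the family of all $A\subseteq\omega$ in $V[r]$ such that $\omega\setminus A\subseteq Y(r)$ for some thin $Y\in V$.
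\end{df}

Filters of this kind go back to the work of Solovay and Kunen on extending ultrafilters to measures in random extensions.

\begin{lem}\label{kunen}
In $V[r]$, $F_r$ is a nonmeager P-filter.
\end{lem}

\begin{proof}
Thin functions are closed under pointwise unions, and include the constant functions with finite values. If $Y$ is thin, then by Fatou's lemma $Y(t)$ is coinfinite for almost all $t$. So $F_r$ is a filter.

By the countable chain condition, any countable set of thin functions from $V$ which lies in $V[r]$ is contained in a countable set $\{Y_k\mid k\in\omega\}\in V$ of thin functions. Choose $n_k$ so that $\lambda(\{t\mid n\in Y_k(t)\})<2^{-k}$ for all $n\geq n_k$. Then $Y(t)=\bigcup_k(Y_k(t)\setminus n_k)$ is thin, and $Y(r)$ almost contains each $Y_k(r)$. So $F_r$ is a P-filter.

Fix an interval partition in $V[r]$. Random forcing is $\omega^\omega$-bounding, so there is an interval partition $\langle J_k:k\in\omega\rangle$ in $V$ such that each $J_k$ contains one of the given intervals. In $V$, choose independent Borel sets $B_k$ with $\lambda(B_k)=1/(k+1)$, and let $Y(t)=\bigcup\{J_k\mid t\in B_k\}$. Then $Y$ is thin, and by the second Borel--Cantelli lemma $Y(r)$ contains infinitely many of the sets $J_k$. So $F_r$ is nonmeager.
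\end{proof}

\section{The forcing $Q(F)$}

In this section $F$ is a nonmeager P-filter. Our forcing is a variant of the countable power of Grigorieff's forcing \cite{Gr}, which Shelah used to destroy P-points (Chapter VI of \cite{Sh}) and which Mekler \cite{Mek} adapted to measures. We allow free coordinates to be tied together, as in \cite{Sh2}. This is what gives the Sacks property, although $F$ need not be rapid.

\begin{df}
The $i$th \emph{row} of $\omega\times\omega$ is $\{i\}\times\omega$. A \emph{cube} is a set $p\subseteq 2^{\omega\times\omega}$ determined by a point $z$ and a family of pairwise disjoint nonempty finite sets, called \emph{blocks}, each contained in a single row. It consists of all $x$ which are constant on each block and agree with $z$ outside the blocks. We let $\fr_i(p)$ be the set of $n$ such that $(i,n)$ lies in a block. The forcing $Q(F)$ is the set of cubes $p$ with $\fr_i(p)\in F$ for all $i$, ordered by inclusion.
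\end{df}

If $\cE$ is a finite set of blocks of $p$ and $\sigma\colon\cE\to2$, then $p^\sigma$ is the condition obtained by giving each $B\in\cE$ the constant value $\sigma(B)$. The conditions $p^\sigma$, for a fixed $\cE$, are predense below $p$. The members of a generic filter have a unique common point $x$, the \emph{generic real}.

\begin{lem}\label{sacks}
$Q(F)$ is proper and has the Sacks property. In particular, it is $\omega^\omega$-bounding and has the Laver property.
\end{lem}

\begin{proof}
Let $N$ be a countable elementary submodel of a large $H(\theta)$ with $F\in N$. Fix $p\in Q(F)\cap N$ and dense open sets $D_k\in N$ $(k\in\omega)$. We find $q\leq p$ such that, for each $k$, some subset of $D_k\cap N$ of size at most $2^{k^2}$ is predense below $q$. Letting the sets $D_k$ list all dense open sets in $N$ gives properness. Letting $D_k$ decide the first $(k+1)^2$ values of a name for an element of $\omega^\omega$ leaves at most $2^i$ possibilities for the $i$th value, which gives the Sacks property.

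We describe a strategy for player I in the P-filter game. At the start of round $k$ he has a condition $p_k\in N$ and a set $\cE_k$ of at most $k(k+1)/2$ blocks of $p_k$. Initially $p_0=p$ and $\cE_0=\emptyset$.

He first finds $p_k'\leq p_k$ in $N$, still having the members of $\cE_k$ as blocks, such that $(p_k')^\sigma\in D_k$ for all $\sigma\colon\cE_k\to2$. To do this he treats the functions $\sigma$ one at a time. If $p'$ is the current condition, he extends $(p')^\sigma$ to a member of $D_k\cap N$, and then restores the members of $\cE_k$ as blocks. The result is below $p'$, and as $D_k$ is open the earlier steps are not spoiled.

He then plays the set $A_k$ of all $n$ such that, for every $i\leq k$, $(i,n)$ lies in a block of $p_k'$ which is not in $\cE_k$. This set is in $F$. Suppose that player II answers with $s_k$. For each $i\leq k$, player I merges the blocks of $p_k'$ which meet $\{i\}\times s_k$, if there are any, into a single block. The resulting condition is $p_{k+1}$, and $\cE_{k+1}$ consists of $\cE_k$ and the merged blocks.

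By Theorem \ref{game}, there is a run of this strategy with $\bigcup_k s_k\in F$. By compactness there is a point $z\in\bigcap_k p_k$. Let $q$ be the cube determined by $z$ and $\bigcup_k\cE_k$. Since $\fr_i(q)\supseteq\bigcup_{k\geq i}s_k$, $q$ is a condition. Changing the value of $z$ on finitely many blocks of $q$ gives a point which is in $p_k$ for all large $k$, hence for all $k$. These points are dense in $q$, so $q\subseteq p_k$ for all $k$. Then $q^\sigma\leq(p_k')^\sigma$ for each $\sigma\colon\cE_k\to2$, so the conditions $(p_k')^\sigma$ are predense below $q$.
\end{proof}

Fix a bijection $(i,j)\mapsto\langle i,j\rangle$ from $\omega\times\omega$ to $\omega$. For $x\in2^{\omega\times\omega}$, let $d_x(i,n)$ be the least $j$ such that $x(\langle i,j\rangle,n)=1$, or $0$ if there is no such $j$.

\begin{lem}\label{band}
Let $x$ be $Q(F)$-generic over $V$, and let $g\in\omega^\omega\cap V$. Then there is an $A\in F$ such that for every $n\in A$ there is an $i$ with $d_x(i,n)=g(i)$.
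\end{lem}

\begin{proof}
Fix a condition $p$, and let
\[A_i=\bigcap\{\fr_{\langle i',j\rangle}(p)\mid i'\leq i,\ j\leq g(i')\}\setminus i.\]
These sets are in $F$, decrease, and have empty intersection. Choose $A\subseteq A_0$ in $F$ with each $A\setminus A_i$ finite. Then the sets $s_i=A\cap(A_i\setminus A_{i+1})$ are finite, and their union is $A$.

For each $i$ and each $j\leq g(i)$, consider the blocks of $p$ which meet $\{\langle i,j\rangle\}\times s_i$. Give them the value $0$ if $j<g(i)$, and the value $1$ if $j=g(i)$. Only finitely many blocks in each row are affected, so the result is a condition. It forces that $d_x(i,n)=g(i)$ whenever $n\in s_i$.
\end{proof}

\section{Closed null sets}

The following theorem is due to Bartoszy\'nski and Shelah \cite{BaSh} (see also Section 2.6 of \cite{BaJu}).

\begin{thrm}\label{closednull}
The least size of a family of closed null subsets of $2^\omega$ whose union is not null is $\covM$.
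\end{thrm}

By an \emph{iteration} we mean a countable support iteration of length $\omega_2$, over a model of CH, of proper forcings each forced to have size at most $\aleph_1$. We write $V_\alpha$ for the extension by the first $\alpha$ iterands. We use the following standard facts (see \cite{BaJu,Sh}). An iteration has the $\aleph_2$-chain condition, so it preserves stationary subsets of $\omega_2$. CH holds in $V_\alpha$ for $\alpha<\omega_2$. If $\delta\leq\omega_2$ has uncountable cofinality, then every real of $V_\delta$ belongs to some $V_\alpha$ with $\alpha<\delta$.

\begin{thrm}\label{main}
Let $S\subseteq\omega_2$ be a stationary set of ordinals of cofinality $\omega_1$. Consider any iteration which, for each $\delta\in S$, adds a random real $r$ at stage $\delta$ and forces with $Q(F_r)$ at stage $\delta+1$. Then in $V_{\omega_2}$ there is a medial limit if and only if $\covM=\cc$.
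\end{thrm}

\begin{proof}
We work in $V_{\omega_2}$, where $\cc=\aleph_2$. One direction is the theorem quoted in Section 1. For the other, suppose that $m$ is a medial limit and that $\covM=\aleph_1$. By Theorem \ref{closednull}, there is an $\alpha_0<\omega_2$ such that the union of the closed null sets coded in $V_{\alpha_0}$ is not null. Call this union $H$. Since $H$ is invariant under finite changes, it has outer measure $1$.

By Remark \ref{fatou}, for each thin $Y$ there is a null Borel set $N_Y$ such that $m(Y(t))=0$ for all $t\notin N_Y$. Each $V_\alpha$ with $\alpha<\omega_2$ contains only $\aleph_1$ many reals. So there is a $\delta>\alpha_0$ in $S$ such that $N_Y$ is coded in $V_\delta$ whenever $Y$ is. Let $r$ and $x$ be the generic reals added at stages $\delta$ and $\delta+1$. Then $r$ avoids $N_Y$ for every thin $Y\in V_\delta$, so
\begin{equation}\label{one}
m(A)=1\quad\text{for all }A\in F_r.
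\end{equation}

Fix, in the ground model, enumerations $\langle C_{i,v}:v\in\omega\rangle$ of the clopen sets of measure at most $2^{-i-2}$. For each $n$, let
\[E_n=\bigcup_{i\in\omega}C_{i,d_x(i,n)}.\]
Then $\lambda(E_n)\leq1/2$. Let $K$ be a closed null set coded in $V_{\alpha_0}$. By compactness there is a $g\in V_{\alpha_0}$ with $K\subseteq C_{i,g(i)}$ for all $i$. By Lemma \ref{band}, applied over $V_{\delta+1}$, there is an $A\in F_r$ such that $K\subseteq E_n$ for all $n\in A$.

It follows from (\ref{one}) that $m(\{n\mid t\in E_n\})=1$ for all $t\in H$. This function of $t$ is measurable and $H$ has outer measure $1$, so its integral is $1$. By Remark \ref{fatou} its integral is at most $1/2$, a contradiction.
\end{proof}

\section{Cardinal characteristics}

To apply Theorem \ref{main} together with Mathias forcing we must keep $\covM$ small. Iterations of Mathias and random forcing with $\covM=\aleph_1$ come from the work of Judah and Shelah (see \cite{JuSh} and Chapter 7 of \cite{BaJu}). We include the argument, since we have an additional iterand.

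Let $b(i)=2^{(i+1)^2}$. A \emph{slalom} is a sequence $T$ of sets $T(i)\subseteq b(i)$, together with an integer $c$ such that $|T(i)|\leq2^{c(i+1)}$ for all $i$. Slaloms are coded by the members of a closed subset of $\omega^\omega$. For $g\in\prod_i b(i)$, write $T\sqsubseteq_n g$ if $g(i)\notin T(i)$ for all $i\geq n$. Say that $g$ \emph{covers} $N$ if for each slalom $T\in N$ there is an $n$ with $T\sqsubseteq_n g$. Every countable set is covered by some $g$.

A forcing $P$ \emph{preserves} $\sqsubseteq$ if the following holds. Suppose that $N\prec H(\theta)$ is countable with $P\in N$, and that $g$ covers $N$. Suppose that $\langle p_k:k\in\omega\rangle\in N$ is a descending sequence which decides longer and longer initial segments of names $\dot T_1,\ldots,\dot T_l\in N$ for slaloms. Let $T_1^*,\ldots,T_l^*$ be the resulting slaloms, and suppose that $T_j^*\sqsubseteq_{n_j}g$ for each $j$. Then some $(N,P)$-generic $q\leq p_0$ forces that $g$ covers $N[\dot G]$ and that $\dot T_j\sqsubseteq_{n_j}g$ for each $j$.

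Since the relations $\sqsubseteq_n$ are closed, a countable support iteration of proper forcings which preserve $\sqsubseteq$ also preserves $\sqsubseteq$ (Theorem 6.1.13 of \cite{BaJu}).

\begin{lem}\label{pres}
If each iterand of an iteration is random forcing or has the Laver property, then $\covM=\aleph_1$ in the extension.
\end{lem}

\begin{proof}
We check that each iterand preserves $\sqsubseteq$. Let $\dot T$ name the pointwise union of the slaloms $\dot T_j$. Passing to a subsequence, we may assume that $p_k$ decides each $\dot T_j(i)$ for $i<k$, and that $p_0$ forces $|\dot T(i)|\leq2^{c(i+1)}$ for all $i$, for a fixed $c$. Working in $N$, we choose sets $R_k(i)\subseteq b(i)$ of size at most $2^{i+2}2^{c(i+1)}$ as follows.
\begin{itemize}
\item If the forcing has the Laver property, we choose them together with a condition $q_k\leq p_k$ forcing that $\dot T(i)\subseteq R_k(i)$ for all $i$.
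\item For random forcing, $R_k(i)$ is the set of $v$ such that the conditional probability of $v\in\dot T(i)$, given $p_k$, is at least $2^{-i-2}$.
\end{itemize}
Then $R(i)=\bigcup_{k\leq i}R_k(i)$ defines a slalom in $N$, with constant $c+2$. Fix $k$ with $R\sqsubseteq_k g$. In the first case, let $q\leq q_k$ be $N$-generic. In the second, let $q$ be $p_k$ minus the union of the events $g(i)\in\dot T(i)$ for $i\geq k$. This union has conditional probability at most $1/2$, so $q$ is a condition, and it is $N$-generic by the countable chain condition.

In both cases $q$ forces $\dot T\sqsubseteq_k g$. Since $q\leq p_k$, it forces $\dot T_j\sqsubseteq_{n_j}g$ for each $j$. It also forces that $g$ covers $N[\dot G]$. In the first case this is because every slalom in $N[\dot G]$ is contained in a slalom in $N$. In the second case, apply the same estimate to an arbitrary name in $N$, below a condition in $N$ deciding its constant, and use the Borel--Cantelli lemma.

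So the whole iteration preserves $\sqsubseteq$. By a density argument, every $f\in\prod_i b(i)$ in the extension is eventually different from some $g$ in the ground model. For each $g$ the set of such $f$ is meager, so $\aleph_1$ many meager sets cover $\prod_i b(i)$.
\end{proof}

\begin{cor}\label{top}
It is consistent relative to ZFC that there are no medial limits and $\mathfrak{h}=\covN=\cc=\aleph_2$.
\end{cor}

\begin{proof}
Let $S$ and $S'$ be disjoint stationary sets of ordinals of cofinality $\omega_1$. Iterate as in Theorem \ref{main} at $\delta$ and $\delta+1$ for $\delta\in S$, and use Mathias forcing at all other stages. By Lemmas \ref{sacks} and \ref{pres}, $\covM=\aleph_1$ in the extension, so there are no medial limits. Random reals are added cofinally often, so $\covN=\aleph_2$. Given $\aleph_1$ many dense open subsets of $[\omega]^\omega$, there is a $\delta\in S'$ such that their restrictions to $V_\delta$ belong to $V_\delta$ and are dense there. The Mathias real added at stage $\delta$ belongs to all of them, so $\mathfrak{h}=\aleph_2$.
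\end{proof}

Consider the characteristics in Cicho\'n's diagram, together with $\mathfrak{m}$, $\mathfrak{p}$, $\mathfrak{t}$, $\mathfrak{e}$, $\mathfrak{h}$, $\mathfrak{s}$, $\mathfrak{g}$, $\mathfrak{a}$, $\mathfrak{r}$, $\mathfrak{u}$ and $\mathfrak{i}$. Each of these is provably at most $\covM$, or provably at least one of $\mathfrak{h}$ and $\covN$ (see \cite{Bl}). Assuming that ZFC is consistent, we have the following.

\begin{cor}\label{optimal}
For each characteristic $\mathfrak{x}$ in this list, ZFC $+$ $\mathfrak{x}=\cc$ proves that there is a medial limit if and only if ZFC proves $\mathfrak{x}\leq\covM$.
\end{cor}

To enlarge the continuum we use one more lemma.

\begin{lem}\label{random}
If there are no medial limits, then there are none after forcing with a measure algebra.
\end{lem}

\begin{proof}
Restricting to a condition, suppose that the measure algebra of a probability space $(\Omega,P)$ forces that $\dot m$ is a medial limit. For $a\subseteq\omega$ in $V$, the name $\dot m(a)$ is represented by a random variable on $\Omega$. Let $m(a)$ be its expectation. Then $m$ is a mean, and by uniform approximation $m(f)$ is the expectation of $\dot m(f)$ for all $f\in\ell^\infty$.

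Fix a Borel probability measure $\mu$ on $\cP(\omega)$, and let $e(n)=\mu(\{a\mid n\in a\})$. It is forced that $\dot m$ agrees with a Borel function into $[0,1]$ outside a $\mu$-null Borel set. Names for this function and this set are represented by a jointly measurable function $G$ on $\Omega\times\cP(\omega)$ and a $(P\times\mu)$-null set $Z$. By Fubini's theorem, for $\mu$-almost all $a\in V$ the section of $Z$ at $a$ is null. For such $a$, $G(\cdot,a)$ represents $\dot m(a)$, so $m(a)=\int G(u,a)\,dP(u)$. Hence $m$ is $\mu$-measurable. Moreover $u\mapsto\int G(u,a)\,d\mu(a)$ represents $\int\dot m\,d\mu$, which is forced to equal $\dot m(e)$. By Fubini's theorem again, $\int m\,d\mu=m(e)$. So $m$ is a medial limit in $V$.
\end{proof}

\begin{cor}\label{bottom}
Assume CH, and let $\kappa\geq\aleph_2$ satisfy $\kappa^{\aleph_0}=\kappa$. There is a cardinal-preserving forcing extension in which there are no medial limits, $\mathfrak{d}=\aleph_1$ and $\cc=\kappa$.
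\end{cor}

\begin{proof}
Iterate as in Theorem \ref{main}, using trivial forcing at the remaining stages. By Lemma \ref{sacks} the iterands are $\omega^\omega$-bounding, and so the iteration is too (see \cite{BaJu}). Then $\covM\leq\mathfrak{d}=\aleph_1$ in the extension, and there are no medial limits. Now add $\kappa$ random reals and apply Lemma \ref{random}.
\end{proof}

If $\kappa$ is measurable, then it remains so after the iteration, and by Solovay \cite{So} it is real-valued measurable in the final model. So the real-valued measurability of the continuum does not imply the existence of a medial limit either.

\section{The Laver and Mathias models}\label{laversec}

The \emph{Laver model} and the \emph{Mathias model} are the extensions by the iterations of Laver forcing and of Mathias forcing, respectively. In both, $\covM=\aleph_1<\cc$, and Miller \cite{Mi} showed that the Laver model has no rapid filters. We show that both models have medial limits.

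Let $\Delta$ be the countable set of finitely supported probability measures on $\omega$ with rational weights, and let $\Delta(J)$ be the set of those supported in $J$. Convexity in $\Delta$ refers to rational coefficients. For $D\subseteq\Delta$, $f\in[0,1]^\omega$ and a Borel probability measure $\mu$ on $[0,1]^\omega$, let
\[\osc_D(f)=\sup_{\nu,\nu'\in D}|\nu(f)-\nu'(f)|,\qquad w_\mu(D)=\int\osc_D\,d\mu,\]
where $\nu(f)=\sum_n\nu(n)f(n)$ and $\osc_\emptyset=0$.

\begin{df}
A \emph{medial filter} is a proper filter on $\Delta$ which has a base of convex sets, contains each $\Delta(\omega\setminus n)$, and for every $\mu$ and every $\epsilon>0$ contains a set $D$ with $w_\mu(D)<\epsilon$.
\end{df}

The next lemma is a reformulation of Mokobodzki's construction.

\begin{lem}\label{moko}
If there is a medial filter, then there is a medial limit. Under CH there is a medial filter.
\end{lem}

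\begin{proof}
Let $\cG$ be a medial filter. Taking $\mu$ to be a point mass shows that $m(f)=\lim_{\nu\to\cG}\nu(f)$ exists for every $f$, and this defines a mean. Given $\mu$, with barycenter $e$, choose $D_k\in\cG$ with $w_\mu(D_k)<2^{-k}$, and $\nu_k\in D_k$. Since $|m(f)-\nu_k(f)|\leq\osc_{D_k}(f)$, we have $\nu_k(f)\to m(f)$ almost everywhere. Since $\osc_{D_k}(e)\leq w_\mu(D_k)$, we also have $\nu_k(e)\to m(e)$. By dominated convergence, $\int m\,d\mu=m(e)$.

For the second statement, let $D_0\supseteq D_1\supseteq\cdots$ be nonempty convex sets, and fix $\mu$. Regard the members of $\Delta$ as functions in $L^2(\mu)$. The closures of the sets $D_k$ are weakly compact, so they have a common point. Choose $\nu_k\in D_k$ within $2^{-k}$ of this point. Then $\nu_k(f)$ converges almost everywhere. So the convex hulls $D_k'$ of $\{\nu_l\mid l\geq k\}$ satisfy $D_k'\subseteq D_k$ and $w_\mu(D_k')\to0$. Under CH, we start with the sets $\Delta(\omega\setminus n)$ and treat all measures in turn, in an increasing $\omega_1$-sequence of countably generated filters.
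\end{proof}

Let $\langle I_j:j\in\omega\rangle$ be a sequence of successive finite intervals. A \emph{local system} is a family $\cR$ of sequences $\bar D=\langle D_j:j\in\omega\rangle$ of convex sets $D_j\subseteq\Delta(I_j)$, such that $\cR$ is closed under termwise intersections and each member has only finitely many empty terms. It is \emph{complete} if for every $\mu$ there is a $\bar D\in\cR$ with $\sum_j w_\mu(D_j)<\infty$. For a medial filter $\cG$, let $\cG\circ\cR$ be the filter generated by the convex sets
\[D\circ\bar D=\Bigl\{\sum_{j\in\mathrm{supp}(\rho)}\rho(j)\nu_j\Bigm|\rho\in D,\ \nu_j\in D_j\Bigr\},\]
for convex $D\in\cG$ and $\bar D\in\cR$. Say that $\cR$ \emph{refines} a set $E\subseteq\Delta$ if some $\bar D\in\cR$ has $D_j\subseteq E$ for all but finitely many $j$.

\begin{lem}\label{compose}
If $\cG$ is a medial filter and $\cR$ is a complete local system, then $\cG\circ\cR$ is a medial filter. It contains every convex set which $\cR$ refines.
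\end{lem}

\begin{proof}
The generating sets form a downward directed family. Since $\cG$ contains each $\Delta(\omega\setminus j)$, they are nonempty, and the filter contains every convex set which $\cR$ refines. In particular it contains each $\Delta(\omega\setminus n)$.

Given $\mu$ and $\epsilon$, choose $\bar D\in\cR$ and $j_0$ such that $\sum_{j\geq j_0}w_\mu(D_j)<\epsilon$ and $D_j\neq\emptyset$ for $j\geq j_0$. Choose $\nu_j^*\in\Delta$ for each $j$, with $\nu_j^*\in D_j$ for $j\geq j_0$. Let $\mu'$ be the image of $\mu$ under $f\mapsto\langle\nu_j^*(f):j\in\omega\rangle$. If $D\in\cG$ is a convex subset of $\Delta(\omega\setminus j_0)$ with $w_{\mu'}(D)<\epsilon$, then $w_\mu(D\circ\bar D)<3\epsilon$.
\end{proof}

\begin{lem}\label{step}
Let $\langle\cH_j:j\in\omega\rangle$ be a sequence of medial filters in $V$, and let $\ell$ be the increasing enumeration of a Laver or Mathias real over $V$. Then there is a local system $\cR\in V[\ell]$ such that
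\begin{enumerate}
\item $\cR$ refines every convex set which belongs to all but finitely many $\cH_j$;
\item $\cR$ is complete in every extension of $V[\ell]$ with the Laver property, including $V[\ell]$ itself.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell(-1)=0$ and $I_j=[\ell(j-1),\ell(j))$. Suppose that we are given in $V$, for each finite increasing sequence $t$, a convex set $E_t\in\cH_{|t|}$ and a function $g_t\colon\omega\to\omega$ which tends to infinity and satisfies $g_t(k)\leq k$. Let
\[D_j=E_{\ell\restrict j}\cap\Delta\bigl(\bigl[\ell(j-1),\,g_{\ell\restrict j}(\ell(j))\bigr)\bigr),\]
and let $\cR$ be the set of all sequences $\bar D$ obtained in this way. It is closed under termwise intersections and satisfies (1). Each $E_t$ has an element supported above $t$, so there is a function $h\in V$ such that $D_j\neq\emptyset$ whenever $\ell(j)\geq h(\ell\restrict j)$. By genericity this holds for all but finitely many $j$. So $\cR$ is a local system.

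For probability measures on $2^\omega$, say that two of them are \emph{$(k,\epsilon)$-close} if their marginals on the first $k$ coordinates differ by at most $\epsilon$ on every set. For each $k$ and each rational $\epsilon>0$, fix a finite set $M(k,\epsilon)$ of measures such that every measure is $(k,\epsilon)$-close to one of them.

We first show that for any sequence $\langle\mu_j:j\in\omega\rangle\in V[\ell]$ of probability measures on $2^\omega$, there is a $\bar D\in\cR$ with
\begin{equation}\label{rate}
w_{\mu_j}(D_j)\leq4^{-j}\quad\text{for all but finitely many }j.
\end{equation}
Let $\epsilon_j=4^{-j}/3$. Both forcings have pure decision among finitely many alternatives. So, by fusion, below any condition there are a condition $p$ and measures $\mu_{t,k}\in M(k,\epsilon_{|t|})$ such that $p$ forces the following: for all $j$ at least the length of the stem, $\mu_j$ is $(\ell(j),\epsilon_j)$-close to $\mu_{\ell\restrict j,\ell(j)}$. The space of measures is compact. Thinning out $p$, we may therefore assume that for each node $t$ extending the stem, $\mu_{t,k}$ converges weakly to a measure $\mu_t$ as $k$ runs through the successors of $t$ in $p$.

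For such $t$ and $k$, let $g_t(k)$ be the largest $n\leq k$ such that $\mu_{t,k}$ and $\mu_t$ are $(n,\epsilon_{|t|})$-close. For all other pairs let $g_t(k)=k$. Then each $g_t$ tends to infinity. Choose convex sets $E_t\in\cH_{|t|}$, with $w_{\mu_t}(E_t)<\epsilon_{|t|}$ whenever $\mu_t$ is defined. The function $\osc_{D_j}$ takes values in $[0,1]$ and depends only on the coordinates below $g_{\ell\restrict j}(\ell(j))$. So $p$ forces $w_{\mu_j}(D_j)\leq3\epsilon_j$ for all large $j$, which proves (\ref{rate}).

Now let $\mu$ be a measure on $[0,1]^\omega$ in an extension of $V[\ell]$ with the Laver property. We may replace $\mu$ by the distribution of $\{n\mid f(n)>s\}$, where $f$ has distribution $\mu$ and $s$ is independent and uniform in $[0,1]$, since this does not decrease any $w_\mu(D)$. So assume that $\mu$ is a measure on $2^\omega$. By the Laver property, there is in $V[\ell]$ a sequence of sets $M_j\subseteq M(\ell(j),2^{-j})$ of size at most $2^j$ such that $\mu$ is $(\ell(j),2^{-j})$-close to a member of $M_j$. Let $\mu_j$ be the average of the members of $M_j$, and choose $\bar D$ satisfying (\ref{rate}). Then $w_\mu(D_j)\leq2^{-j}+2^j4^{-j}$ for all large $j$, which proves (2).
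\end{proof}

\begin{thrm}\label{laver}
There are medial limits in the Laver model and in the Mathias model.
\end{thrm}

\begin{proof}
In either iteration, $V_\beta$ has the Laver property over $V_\alpha$ whenever $\alpha\leq\beta$ (see \cite{BaJu}). Using Lemma \ref{moko}, fix a medial filter $\cG^*_\alpha$ in $V_\alpha$ for each $\alpha<\omega_2$. By recursion on $\alpha<\omega_2$, carried out on names in the ground model, we define a sequence $\langle\cH_j^\alpha:j\in\omega\rangle$ of medial filters in $V_\alpha$. We then let $\cR_\alpha$ be the local system given by Lemma \ref{step}, and let $\cG_{\alpha+1}=\cG^*_{\alpha+1}\circ\cR_\alpha$, a medial filter in $V_{\alpha+1}$.

We require that for each $\beta<\alpha$, every convex member of $\cG_{\beta+1}$ belongs to all but finitely many $\cH_j^\alpha$. Then $\cR_\alpha$ refines all these sets, so by Lemma \ref{compose} the filters $\cG_{\alpha+1}$ increase. There are four cases.
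\begin{itemize}
\item If $\alpha=0$, let $\cH_j^\alpha=\cG_0^*$.
\item If $\alpha$ is a successor, let $\cH_j^\alpha=\cG_\alpha$.
\item If $\alpha$ has cofinality $\omega_1$, let $\cH_j^\alpha$ be the filter generated by $\bigcup_{\beta<\alpha}\cG_{\beta+1}$. It is medial in $V_\alpha$, since every measure in $V_\alpha$ appears at an earlier stage.
\item If $\alpha$ is the supremum of an increasing sequence $\langle\alpha_j:j\in\omega\rangle$, let $\cH_j^\alpha=\cG^*_\alpha\circ\cR_{\alpha_j}$. By Lemma \ref{step}, $\cR_{\alpha_j}$ is complete in $V_\alpha$. So by Lemma \ref{compose}, $\cH_j^\alpha$ is medial in $V_\alpha$ and contains the convex members of $\cG_{\beta+1}$ for all $\beta<\alpha_j$.
\end{itemize}
As in the third case, $\bigcup_{\beta<\omega_2}\cG_{\beta+1}$ generates a medial filter in $V_{\omega_2}$. Lemma \ref{moko} now gives a medial limit.
\end{proof}

The random reals in Theorem \ref{main} serve only to put a nonmeager P-filter inside the measure one sets of a medial limit, but they force $\covN>\aleph_1$. We do not know whether there must be a medial limit when the cofinality of the null ideal is $\aleph_1$.

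\begin{thebibliography}{99}

\bibitem{BaJu} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BaSh} T. Bartoszy\'nski, S. Shelah, Closed measure zero sets, Ann. Pure Appl. Logic 58 (1992), 93--110.

\bibitem{Bl} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{Ch} J. P. R. Christensen, \emph{Topology and Borel Structure}, North-Holland, 1974.

\bibitem{F5} D. H. Fremlin, \emph{Measure Theory}, Volume 5, Torres Fremlin, 2008.

\bibitem{Gr} S. Grigorieff, Combinatorics on ideals and forcing, Ann. Math. Logic 3 (1971), 363--394.

\bibitem{JuSh} H. Judah, S. Shelah, The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing), J. Symbolic Logic 55 (1990), 909--927.

\bibitem{Laf} C. Laflamme, Filter games and combinatorial properties of strategies, Contemp. Math. 192 (1996), 51--67.

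\bibitem{La} P. B. Larson, The Filter Dichotomy and medial limits, J. Math. Log. 9 (2009), 159--165.

\bibitem{Mek} A. H. Mekler, Finitely additive measures on $\mathbf{N}$ and the additive property, Proc. Amer. Math. Soc. 92 (1984), 439--444.

\bibitem{Me} P.-A. Meyer, Limites m\'ediales, d'apr\`es Mokobodzki, in \emph{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Math. 321, Springer, 1973, 198--204.

\bibitem{Mi} A. W. Miller, There are no Q-points in Laver's model for the Borel conjecture, Proc. Amer. Math. Soc. 78 (1980), 103--106.

\bibitem{No} D. Normann, Martin's axiom and medial functions, Math. Scand. 38 (1976), 167--176.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sh2} S. Shelah, There may be no nowhere dense ultrafilter, in \emph{Logic Colloquium '95}, Lecture Notes in Logic 11, Springer, 1998, 305--324.

\bibitem{So} R. M. Solovay, Real-valued measurable cardinals, in \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 397--428.

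\bibitem{Ta} M. Talagrand, Compacts de fonctions mesurables et filtres non mesurables, Studia Math. 67 (1980), 13--43.

\end{thebibliography}

\end{document}
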